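\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}
\newcommand{\BH}{\mathbf H}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}\newcommand{\sM}{\mathsf M}\newcommand{\sN}{\mathsf N}
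\newcommand{\sS}{\mathsf S}
\newcommand{\up}{\uparrow}\newcommand{\dn}{\downarrow}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Breakdown of uniform localization bounds\\ for large multi-particle systems in dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two species of fermions on $\ZZ^d$, $d\ge2$, with nearest-neighbor hopping, an on-site interaction and an IID random potential for each species (the Anderson--Hubbard model). The marginal distribution has power-law tails; the Cauchy law is an example. We prove that the system is not fully many-body localized, however strong the disorder and however weak the nonzero interaction. Namely, (1) the time averages of one-body observables obey no stretched-exponential locality bound uniform in the number of particles, and (2) no unitary obeying such a bound diagonalizes the Hamiltonian. Nothing is assumed about level statistics or thermalization. One particle of the second species suffices to produce the instability.
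\end{abstract}

\section{Introduction. The model and results}

The localization of a fixed number $N$ of interacting particles in a strong random potential is well understood. It was proved by multi-scale analysis in \cite{CS09} and by fractional moments in \cite{AW09}, and the two methods were developed further in \cite{KN13,FW15}. Chulaevsky and Suhov \cite{CS14} obtained stretched-exponential bounds on the eigenfunction correlator (EFC) in the symmetrized distance, uniformly in the volume. In all these works the disorder threshold and the constants depend on an upper bound for $N$. The physical theory \cite{GMP05,BAA06} concerns systems where $N$ is comparable to the volume.

The standard form of localization uniform in $N$ is full many-body localization (MBL). It means that the Hamiltonian is diagonalized by a quasi-local unitary, and so has a complete set of local integrals of motion (LIOMs) \cite{SPA13,HNO14}. For spin chains, Imbrie \cite{Imb16} derived this property from a hypothesis of limited level attraction. New proofs under that hypothesis were recently given by De Roeck, Hannani and Huveneers \cite{DHH26}, with a stretched-exponential decay of the disorder-averaged tails, and by Borgnia et al.\ \cite{B26}. The latter paper also treats, without the hypothesis, a chain with heavy-tailed weak bonds.

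Our motivation is the prediction of De Roeck and Huveneers \cite{DH17} that full MBL is impossible in dimension $d\ge2$; see also \cite{CPLS16,PBA19} and the survey \cite{Huv26}. Their avalanche argument assumes that a rare region is thermal, and that it stays so as it absorbs its surroundings. Neither assumption has been derived from a Hamiltonian of this kind. To our knowledge, the prediction has remained unproved for particles with finite-range hopping and interaction and no non-Abelian symmetry.

Here we prove it for the Hubbard model with a spin-dependent random potential having power-law tails. The spin dependence removes the $SU(2)$ symmetry, which is a separate obstruction in every dimension \cite{PV16}. For the corresponding chain with bounded disorder, numerical work indicates a complete set of LIOMs \cite{MKP18}. In a cube of radius $R$ we obtain the following, with probability at least $\exp(-(\ln R)^q)$.
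\begin{itemize}
\item The time average of some one-body observable has an anomalously large tail at a distance which is a power of $R$.
\item The same is true for every unitary diagonalizing the Hamiltonian. In particular, the analog of the locality bound of \cite{DHH26} is false for this model.
\end{itemize}

We do not construct a thermal region. Instead we make one $\dn$-particle tunnel between two distant potential peaks. The energy of this transition depends on which remote $\up$-orbitals are occupied. For $d\ge2$ there are enough such orbitals for the possible energies to fill a set of appreciable measure, at a resolution equal to the tunneling amplitude. The idea that spectator particles create resonances by shifting transition energies is known in physics as spectral diffusion \cite{GMPB17}.

\subsection{The multi-particle Hamiltonian}

Let $\Lambda=[-R,R]^d\cap\ZZ^d$. We write $|x|$ for the max-norm, $x\sim y$ for nearest neighbors, and $A$ for the adjacency matrix of $\Lambda$. The operators $c_{x\sigma}$, $x\in\Lambda$, $\sigma\in\{\up,\dn\}$, obey the canonical anticommutation relations, and $n_{x\sigma}=c^*_{x\sigma}c_{x\sigma}$. The Hamiltonian acts in the Fock space as
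\begin{equation}\label{eq:H}
\BH=-\sum_\sigma\sum_{x,y}A(x,y)\,c^*_{x\sigma}c_{y\sigma}+g\sum_{\sigma,x}V^\sigma(x)\,n_{x\sigma}+U\sum_x n_{x\up}n_{x\dn}.
\end{equation}
Following \cite{CKVA15}, we attach to an observable $O$ the conserved quantity
\[
\overline O=\lim_{t\to\infty}\frac1t\int_0^t\e^{\ii t'\BH}O\e^{-\ii t'\BH}\dd t'.
\]
The locality of these quantities is measured by
\begin{equation}\label{eq:K}
\cK_R(r)=\max\Big\{\big\|\big[\overline{c^*_{x\sigma}c_{x'\sigma}},\,c^*_{y\sigma'}\big]\big\|:\ |x-y|\ge r,\ |x'-y|\ge r,\ \sigma,\sigma'\in\{\up,\dn\}\Big\}.
\end{equation}
This is a many-particle version of the EFC. For $U=0$ the norm in \eqref{eq:K} is at most $\sum_\varphi|\varphi(x)\varphi(y)|$, summed over the one-particle eigenfunctions (EFs). In that case $\EE\,\cK_R(r)\le CR^{2d}\e^{-cr}$ for large $|g|$; see \cite{AW15}.

A unitary $\cU$ is called a \emph{diagonalizer} if it commutes with the fermion parity and $\cU^*\BH\,\cU$ is diagonal in the occupation basis. Set $\tilde c_{x\sigma}=\cU c_{x\sigma}\cU^*$. The operators $\tilde c^*_{x\sigma}\tilde c_{x\sigma}$ form a complete set of commuting integrals of motion. The tails of $\cU$ are measured by
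\[
\lambda_\cU(r)=\max\big\{\|\{\tilde c^\#_{x\sigma},c^\#_{y\sigma'}\}\|:\ |x-y|\ge r\big\},
\]
where $c^\#$ stands for $c$ or $c^*$. If each $\tilde c_{x\sigma}$ is within $\varepsilon$ of an operator supported at distance $<r$ from $x$, then $\lambda_\cU(r)\le2\varepsilon$.

\subsection{The assumptions and results}

The condition on the external potential is:

\medskip\noindent
\textsf{(V)}: \emph{The variables $V^\sigma(x)$ are IID, with a $C^1$ density $p$. For some $a,\alpha,c,C>0$ and all $v\in\RR$,}
\[
|p'(v)|\le Cp(v),\qquad p(v)\ge c(1+|v|)^{-a},\qquad \EE|V^\sigma(x)|^\alpha<\infty .
\]
Such a density is bounded, and $a>1$. The Cauchy law and all Student laws satisfy \textsf{(V)}, so any given number of moments may be finite. The condition on the interaction is:

\medskip\noindent
\textsf{(U)}: \emph{$U\in\RR\setminus\{0\}$.}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $g\neq0$, and assume \textsf{\upshape(V)} and \textsf{\upshape(U)}. There is $q=q(d,a,\alpha)<\infty$ with the following properties.

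\noindent{\upshape\bfseries(A)} For all large $R$ and every integer $1\le r\le R^{1/(4d)}$,
\begin{equation}\label{eq:A}
\PP\Big\{\cK_R(r)>R^{-20d}\ \text{ or }\ \cK_R(\sqrt R/4)>R^{-20d}\e^{-3(5r)^d}\Big\}\ge\e^{-(\ln R)^q}.
\end{equation}
\noindent{\upshape\bfseries(B)} Let $\kappa\in(0,1]$. For all large $R$, with probability at least $\e^{-(\ln R)^q}$, every diagonalizer $\cU$ satisfies $\lambda_\cU(r)>\e^{-r^\kappa}$ for $r=\frac12\lfloor R^{\kappa/(4d)}\rfloor$ or for $r=\sqrt R/8$.

\noindent Consequently, there are no constants $\kappa,c,C>0$ for which one of the bounds
\begin{equation}\label{eq:false}
\EE\,\cK_R(r)\le CR^C\e^{-cr^\kappa},\qquad \EE\,\lambda_{\cU}(r)\le CR^C\e^{-cr^\kappa}
\end{equation}
holds for all $R$ and $r$, whatever the measurable choice of the diagonalizers $\cU=\cU_R$.
\end{theorem}

\begin{remark}
The theorem has the following limits. It concerns operator norms, as does the definition of full MBL, and asserts nothing about thermalization or transport in typical states. It does not exclude bounds whose failure probability decays like a power of $r$, or like $\exp(-\ln^2r)$. It does not decide whether the disorder threshold for fixed $N$ diverges with $N$. The proof needs very high peaks of the potential, so it does not cover bounded or Gaussian distributions.
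\end{remark}

The proof uses only states with at most one $\dn$-particle. In Section \ref{sec:one} we show that a $\dn$-particle shifts the $\up$-levels by amounts which occur on every scale; only this step requires $d\ge2$. Section \ref{sec:trap} introduces reduced Hamiltonians for a $\dn$-particle held at a peak. The main step is made in Section \ref{sec:conc}, where we pass from one-particle shifts to a concentration bound for the exact many-particle transition energies. Section \ref{sec:end} completes the argument. Some technical proofs are placed in the Appendices.

\subsection{Parameters and conventions}

The variable $gV^\sigma(x)$ satisfies \textsf{(V)} with the same exponents, so we set $g=1$. Constants $c,C$ may depend on $d,p,U$. Throughout, $R$ is large, and $o(1)$ refers to $R\to\infty$. The parameters are listed below.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
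\begin{array}{|l|l|}\hline
L=\lceil\ln R\rceil,\quad K=\e^{L^2}& W=L^{\max(100,\,7d/\alpha)},\quad S=\lceil W^aL^{5d}\rceil\\ \hline
m=4L^8,\quad M=mL^{20}& B=\e^{L^{31}},\quad B'=\e^{L^{32}}\\ \hline
Q=\exp(L^{50d}),\quad D=Q^L&\ell\text{ odd},\ \sqrt R\le\ell<\sqrt R+2,\quad T=D^{1-\ell}\\ \hline
\end{array}
\end{equation}
Let $\eta_0$ be the largest integer power of $2$ below $K^{-10S}B^{-7}$. A \emph{scale} is an integer power of $2$ in $[\e^{-R^{2/3}},\eta_0]$. There are fewer than $R$ scales, and $\e^{-R^{2/3}}\ll T\ll\eta_0$. The \emph{stations} are the sites $o_1=0$ and $o_2=\ell e_1$.

A quantity is \emph{negligible} if it is $O(R^{-s})$ for every $s$, uniformly in the sites, energies and other parameters present. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Polynomially many such events hold simultaneously w.o.p.

We use the Wegner and Minami estimates \cite{Weg81,Min96} in the form given in \cite{CGK09}. Let $h$ be a fixed real symmetric matrix on a finite set $X$ plus an IID potential with density $p$. For $k=1,2$ and every interval $I$, the probability that $h$ has at least $k$ eigenvalues (EVs) in $I$ is at most $(C\|p\|_\infty|X||I|)^k$.

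The spectrum of $\BH$ is a.s.\ simple. Indeed, its discriminant is a polynomial in the $V^\sigma(x)$, and it is nonzero when these are large multiples of distinct powers of $2$.

\section{One-particle level shifts on all scales}\label{sec:one}

In this section $V=V^\up$. Set $h=-A+V$ and $h_i=h+U|\delta_{o_i}\rangle\langle\delta_{o_i}|$, $i=1,2$. All EFs are real and normalized. If $\varphi(z)^2>1/2$, we call $z$ the \emph{center} of $\varphi$. Orthogonal EFs cannot have the same center.

\begin{definition}
An EF $\varphi$ of $h_i$ is called $\eta$-remote if $\max\varphi^2\ge0.9$ and
$|\varphi(x)|\le Q^{1+|x-o_i|}\sqrt\eta$ for all $x\in\Lambda$.
\end{definition}

\begin{theorem}\label{thm:shifts}
With probability at least $Q^{-1}$ the following holds.
\begin{enumerate}
\item[\upshape(i)] $\max|V|\le Q^{1/2}$.
\item[\upshape(ii)] $h$ has a $4$-dimensional spectral subspace $\cN$ with $\dist(\delta_{o_i},\cN)\le C/B$, $i=1,2$.
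\item[\upshape(iii)] For every scale $\eta$ and $i=1,2$ there are orthonormal $\eta$-remote EFs $\varphi^i_k$ of $h_i$, $1\le k\le L^2$, with EVs $E^i_k$, such that
\[
\|\varphi^1_k-\varphi^2_k\|\le B^{-1/2},\qquad \eta/2\le|E^1_k-E^2_k|\le5\eta .
\]
\end{enumerate}
\end{theorem}

Let $\Theta$ be the union of the two cubes of radius $M+1$ centered at the stations. Set $\Omega=\Lambda\setminus\Theta$ and $\hat o_i=o_i+(M+2)e_2\in\Omega$. The \emph{amplitude} of a function $\varphi$ on $\Omega$ is
\[
w(\varphi)=\max\big(|\varphi(\hat o_1)|,|\varphi(\hat o_2)|\big).
\]
We first find EFs of the restriction $h_\Omega$ with a roughly prescribed amplitude. The potential in $\Theta$ is then used to adjust them.

\subsection{The resolvent identities. Fixed-energy bounds}

Fix $X\subset\Lambda$ and let $G_X(x,y)=G_X(x,y;E)$ be the Green function of $h_X$. For $z\in X$ set
\[
\gamma_z(x)=\gamma_z(x;E)=G_X(x,z)/G_X(z,z),\qquad f_z(E)=E+\sum_{x\sim z}\gamma_z(x;E).
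\]
For $x\ne z$ one has $\gamma_z(x)=\sum_{y\sim z}G_{X\setminus z}(x,y)$. Hence $\gamma_z$ and $f_z$ do not depend on $V(z)$. The Schur complement formula gives $G_X(z,z)=(V(z)-f_z)^{-1}$ and
\begin{equation}\label{eq:schur}
G_X(x,y)/G_X(z,z)=G_{X\setminus z}(x,y)\,(V(z)-f_z)+\gamma_z(x)\gamma_z(y),
\end{equation}
where $G_{X\setminus z}(x,y)=0$ if $z\in\{x,y\}$.

By Cramer's rule, $\gamma_z(x;\cdot)$ is a ratio of two polynomials of degree at most $|\Lambda|$. The complex roots of the nonzero ones, over all $x$, are the \emph{exceptional points} of $z$. There are at most $2|\Lambda|^2$ of them. If $E$ is at distance $\ge\varepsilon$ from these points, then
\begin{equation}\label{eq:lip}
\tfrac12|\gamma_z(x;E)|\le|\gamma_z(x;E')|\le2|\gamma_z(x;E)|\qquad\text{for }E'\in\mathbb C,\ |E'-E|\le\varepsilon/(10|\Lambda|).
\end{equation}

Apart from finitely many values of $V(z)$, the EFs with $\varphi(z)\ne0$ are the vectors $\pm\gamma_z/\|\gamma_z\|$, taken at the solutions $E=E_\varphi$ of $f_z(E)=V(z)$. Since $f_z'=\|\gamma_z\|^2$, a change of variables gives the spectral averaging formula (cf.\ \cite{SW86})
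\begin{equation}\label{eq:SA}
\int p(V(z))\sum_\varphi\varphi(z)^2F(E_\varphi)\,\dd V(z)=\int p(f_z(E))F(E)\,\dd E
\end{equation}
for any $F\ge0$ independent of $V(z)$. All of this applies to $h_i$ as well.

Until the end of Section \ref{ss:amp} we take $X=\Omega$ and write $G=G_\Omega$. A site is \emph{high} if $|V(x)|>W/4$, which has probability at most $L^{-6d}$. Therefore w.o.p.
\begin{equation}\label{eq:sparse}
\text{every cube of radius $L^5$ contains fewer than $L$ high sites of $\Omega$.}
\end{equation}
If $E\ge W/2$, the site $x$ is not high and $((h_\Omega-E)\psi)(x)=0$, then
\begin{equation}\label{eq:local}
|\psi(x)|\le(8d/W)\max_{y\sim x}|\psi(y)|.
\end{equation}
We denote by $V^u$ the potential obtained by replacing $V(u)$ with an independent copy.

\begin{lemma}\label{lem:GF}
Fix $E\in[W/2,3W]$. W.o.p., for all $x,y,z,u\in\Omega$:
\begin{enumerate}
\item[\upshape(i)] $|G(x,z)|\le K$, $|G(z,z)|\ge K^{-1}$, and $|G(x,z)|\le K|G(y,z)|$ if $x\sim y$;
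\item[\upshape(ii)] replacing $V$ with $V^u$ changes $|\gamma_z(x)|$ by a factor between $K^{-1/2}$ and $K^{1/2}$;
\item[\upshape(iii)] $|G(x,z)|$ and $|\gamma_z(x)|$ are at most $K^{3-|x-z|/(2L^3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi\prec\xi'$ if for every $s$ there is $C_s$ with $\PP\{|\xi|>R^{C_s}|\xi'|\}\le R^{-s}$, uniformly. This relation is transitive and multiplicative, and it implies $|\xi|\le K^{1/2}|\xi'|$ w.o.p. By \textsf{(V)} and the Wegner estimate, $V(x)\prec1$ and $\|G_X\|\prec1$ for every nonrandom $X$. Hence $f_u\prec1$ and $1\prec G_X(u,u)\prec1$. If $\xi,\xi'$ are independent of $V(u)$, then
\begin{equation}\label{eq:affine}
|\xi|+|\xi'|\prec\xi V(u)+\xi'\prec|\xi|+|\xi'| .
\end{equation}
To see the first relation, normalize $|\xi|+|\xi'|=1$. If $|\xi|\ge\sqrt\varepsilon$, the event $|\xi V(u)+\xi'|<\varepsilon$ has probability $O(\sqrt\varepsilon)$. Otherwise, for small $\varepsilon$, it forces $|V(u)|>1/(4\sqrt\varepsilon)$.

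Apply \eqref{eq:affine} to \eqref{eq:schur}, with $u$ in place of $z$. It shows that the values of $G(x,y)$ for $V$ and for $V^u$ dominate each other, which proves (ii). It also gives
\[
G_{X\setminus u}(x,y)\prec G_X(x,y),\qquad G_X(x,u)G_X(u,y)\prec G_X(x,y).
\]
Let $x\sim y$. Use the first relation to remove all other neighbors of $x$ and $y$, one at a time. This yields $1\prec[(V(x)-E)(V(y)-E)-1]^{-1}\prec G(y,x)$. The second relation then gives $G(x,z)\prec G(y,x)G(x,z)\prec G(y,z)$. This proves (i).

For (iii), let $\psi=G(\cdot,z)$ and $|x-z|>L^3$. By \eqref{eq:sparse}, among the spheres $|y-x|=k$, $1\le k\le L^3$, there are $L^2-1$ consecutive ones without high sites. Let $k_0$ be a middle radius, and let $X$ be the part of $\Omega$ within distance $k_0$ of $x$. Iterating \eqref{eq:local}, we bound $|\psi|$ on the outer boundary of $X$ by $(8d/W)^{L^2/3}\mu$, where $\mu=\max_{|y-x|\le L^3+1}|\psi(y)|$. W.o.p.\ $\|G_X\|\le K$ for all sets $X$ of this form. Expressing $\psi(x)$ through the boundary values, we get
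\[
|\psi(x)|\le CL^{3d}K(8d/W)^{L^2/3}\mu\le\mu/K.
\]
This step can be repeated $\lfloor|x-z|/(L^3+1)\rfloor$ times. Together with (i), it gives (iii).
\end{proof}

By \eqref{eq:SA}, fixed-energy bounds on $\gamma_z$ pass to the EFs. Suppose that a property of the pair $(z,E)$ does not depend on $V(z)$, and holds w.o.p.\ for each $E\in[W/2,3W]$. Then w.o.p.\ it holds at $(z,E_\varphi)$ for every EF $\varphi$ with center $z$ and EV in this interval. The same is true for a property, independent of $V(z)$, which fails only on a set of $E$ of negligible measure. In particular, using also the Minami estimate, w.o.p.\ every EF of $h_\Omega$ with a center $z$ and with $E_\varphi\in[W-2,2W+2]$ satisfies
\begin{equation}\label{eq:EF}
\begin{gathered}
|\varphi(x)|\le K|\varphi(y)|\ \text{ for }x\sim y,\qquad|\varphi(x)|\le K^{3-|x-z|/(2L^3)},\\
\text{the EVs of $h_\Omega$ in $[W/2,3W]$ are simple and $K^{-1}$-separated.}
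\end{gathered}
\end{equation}

\subsection{Eigenfunctions with a prescribed amplitude}\label{ss:amp}

\begin{lemma}\label{lem:amp}
Let $E_*\in[W,2W]$ and $\e^{-R^{2/3}}\le t\le K^{-5S}$. W.o.p., $h_\Omega$ has an EF $\varphi$ with
\[
|E_\varphi-E_*|\le2,\qquad\max\varphi^2\ge0.98,\qquad 2^{-m/4}\le w(\varphi)/t\le2^{m/4}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le L+1$ let $\cC_i=\cC_i(V)$ be the set of EFs, up to sign, such that
\[
|E_\varphi-E_*|\le1+i/K,\qquad\max\varphi^2\ge0.99-i/K,\qquad|\ln(w(\varphi)/t)|\le L^7+iL^2 .
\]
These sets increase with $i$. It suffices to show that $\cC_{L+1}\ne\varnothing$ w.o.p. We use a counting argument in the spirit of the multi-valued map principle of percolation theory.

\smallskip\noindent\textbf{Step 1. Such an EF can be inserted at many sites.}
Call $u$ \emph{suitable for} $E$ if $\|\gamma_u\|^2\le1.001$ and $|\ln(w(\gamma_u)/t)|\le L^7$. This does not depend on $V(u)$. Fix $E$ with $|E-E_*|\le1$, and assume \eqref{eq:sparse} and the conclusions of Lemma \ref{lem:GF}. We claim that each of the $S$ disjoint rays
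\[
\{-ke_1+je_2:\ S\le k\le R\}\subset\Omega,\qquad 1\le j\le S,
\]
contains a suitable site. This is where $d\ge2$ is essential.

Put $F(u)=\max_i|G(\hat o_i,u)|$. By Lemma \ref{lem:GF}(i), $F$ changes by a factor at most $K$ in one step, and $F>K^{-5S}\ge t$ at the beginning of the ray. By (iii), $F<t$ once $k\ge R/2$. So the ray contains a site $u_0$ with $t/K\le F(u_0)\le t$ and $|u_0|\le R/2+1$. By \eqref{eq:sparse}, one of the next $30L^4$ sites of the ray, say $u$, has no high site within distance $10L^3$. Then $|\ln(w(\gamma_u)/t)|\le(30L^4+2)L^2\le L^7$. For $|x-u|\ge8L^3$ we have $|\gamma_u(x)|\le K^{-1}$. For the other $x\ne u$, iterate \eqref{eq:local} up to $L^3$ times, stopping on arrival at $u$. This gives
\[
|\gamma_u(x)|\le\max\big\{(8d/W)^{|x-u|},\,K^3(8d/W)^{L^3}\big\}.
\]
Hence $\|\gamma_u\|^2=1+o(1)$, which proves the claim.

Let $\mathcal A_u$ be the set of potentials for which $\cC_1$ has an element with center $u$. If $u$ is suitable for $E$, then $|f_u(E)|\le3W$. So \eqref{eq:SA} gives
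\[
\PP\{V^u\in\mathcal A_u\mid V\}\ge cW^{-a}\,\big|\{E:\ |E-E_*|\le1,\ u\text{ is suitable for }E\}\big| .
\]
By the Fubini theorem and the Markov inequality, w.o.p.\ the claim applies to a set of $E$ of measure at least $1$. Thus w.o.p.
\begin{equation}\label{eq:insert}
\sum_u\PP\{V^u\in\mathcal A_u\mid V\}\ge cW^{-a}S\ge cL^{5d}.
\end{equation}

\noindent\textbf{Step 2. One insertion disturbs few EFs.}
Put $n_0=(61L^3)^d$. We claim that w.o.p.
\begin{equation}\label{eq:stable}
|\cC_i(V^u)|\le|\cC_{i+1}(V)|+n_0\qquad\text{for all $u$ and $i\le L$}.
\end{equation}
We may assume \eqref{eq:EF} for $V$ and for $V^u$, and that both potentials are bounded by $K$. At most $n_0$ elements of $\cC_i(V^u)$ have their centers within distance $30L^3$ of $u$. Let $\varphi'$ be any other element, with center $z$ and EV $E'$. Then $|\varphi'(u)|\le K^{-12}$, so $\|(h_\Omega(V)-E')\varphi'\|\le2K^{-11}$. Hence $h_\Omega(V)$ has an EF $\varphi$ with $|E_\varphi-E'|\le2K^{-11}$ and $\|\varphi-\varphi'\|\le CK^{-10}$. It has the same center, so the map $\varphi'\mapsto\varphi$ is injective.

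Now apply \eqref{eq:SA} to $V^u$ at the site $z\ne u$. W.o.p., Lemma \ref{lem:GF}(ii) holds at $(z,E')$, and $E'$ is at distance $\ge K^{-1}$ from the exceptional points of $z$ for $V$. By \eqref{eq:lip}, $w(\varphi)$ and $w(\varphi')$ then differ by a factor at most $3K^{1/2}\le K$. Thus $\varphi\in\cC_{i+1}(V)$, which proves \eqref{eq:stable}.

\smallskip\noindent\textbf{Step 3. Counting.}
Let $\pi_i(n)=\PP\{|\cC_i|\le n\}$. Up to negligible additive errors, \eqref{eq:insert} and \eqref{eq:stable} give
\begin{align*}
cL^{5d}\pi_{i+1}(n)&\le\sum_u\PP\{|\cC_{i+1}(V)|\le n,\ V^u\in\mathcal A_u\}\\
&\le\sum_u\PP\{|\cC_i(V^u)|\le n+n_0,\ V^u\in\mathcal A_u\}\le(n+n_0)\,\pi_i(n+n_0).
\end{align*}
In the last step we used that $V^u$ has the law of $V$, and that $\sum_u\mathbf 1_{\mathcal A_u}\le|\cC_i|$. Iterating $L$ times, we bound $\pi_{L+1}(0)$ by $(CLn_0/L^{5d})^L$ plus a negligible term. The first term is $(CL^{1-2d})^L$, which is negligible too.
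\end{proof}

\subsection{Filters. Proof of Theorem \ref{thm:shifts}}

Set $E_j=W(1+jL^{-20})$, $1\le j\le L^{20}$. A \emph{setting} is an array of integers $\vartheta_{ij}\in\{0,\dots,m\}$, with $i=1,2$ and $1\le j\le L^{20}$. It prescribes values on $\Theta$ as follows. Consider the chain $o_i+ke_2$, $0\le k\le M+1$.
\begin{itemize}
\item The two ends of the chain receive the value $B$.
\item The $M$ inner sites are split into groups of $m$, indexed by $j$. In the $j$th group, $\vartheta_{ij}$ sites receive the value $E_j+2\sqrt W$, and the others receive $E_j+\sqrt W$.
\item All sites of $\Theta$ off the two chains receive the value $B'$.
\end{itemize}
We say that $V$ \emph{realizes} the setting if it is within $1$ of these values everywhere on $\Theta$. By \textsf{(V)}, each setting is realized with probability at least $\exp(-CL^{28d+32})\ge2Q^{-1}$. Put
\[
Z_j=B^2W^{m/2}\prod_{j'\ne j}|E_{j'}-E_j|^m\in[B^2,B^3].
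\]

\begin{lemma}\label{lem:filter}
Suppose $V$ realizes a setting $\vartheta$. Let $\varphi$ be an EF of $h_\Omega$ satisfying \eqref{eq:EF}, with $|E_\varphi-E_j|\le2$. For each $\theta\in[0,1]$, the operator $\theta h_1+(1-\theta)h_2$ has exactly one EV within $1/(2K)$ of $E_\varphi$. It is simple, and with a suitable sign its EF $\psi$ obeys
\begin{gather}
\|\psi-\varphi\|\le CK/B,\qquad|\psi(x)|\le BK^{d|x-o_i|}w(\varphi),\label{eq:f1}\\
|\psi(o_i)|=Z_j^{-1}2^{-\vartheta_{ij}}\big(|\varphi(\hat o_i)|+o(1)w(\varphi)\big)\label{eq:f2}
\end{gather}
for $i=1,2$ and $x\in\Lambda$.
\end{lemma}

\begin{proof} See Appendix \ref{app:A}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
For a scale $\eta$ and an index $j$, define $t>0$ by $|U|Z_j^{-2}t^2=2^m\eta$. Then $\eta\le t^2\le B^7\eta$, so Lemma \ref{lem:amp} applies with $E_*=E_j$. W.o.p.\ the potential on $\Omega$ is bounded by $K$, satisfies \eqref{eq:EF}, and provides an EF $\varphi_{\eta,j}$ as in that lemma for every pair $(\eta,j)$. Fix such a potential on $\Omega$.

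For $\varphi=\varphi_{\eta,j}$ choose $i$ with $|\varphi(\hat o_i)|=w(\varphi)$, and let $i'$ be the other index. Say that a setting \emph{matches} $(\eta,j)$ if
\[
\vartheta_{ij}=\big\lfloor\log_4\big(|U|Z_j^{-2}w(\varphi)^2/\eta\big)\big\rfloor,\qquad\vartheta_{i'j}=m .
\]
The first number lies in $[m/4,3m/4]$. A uniformly random setting matches $(\eta,j)$ with probability $(m+1)^{-2}$, independently for different $j$. For a given $\eta$ the expected number of matches exceeds $L^4/17$. By the Chernoff bound, there are fewer than $L^2$ matches with probability at most $\e^{-cL^4}$. Hence some setting has at least $L^2$ matches on every scale. Suppose that $V$ realizes it. The total probability is at least $Q^{-1}$.

Property (i) is clear. Exactly four values of $V$ lie within $1$ of $B$, and the others are at distance at least $B/2$ from $B$. Let $\cN$ be the spectral subspace of the four EVs near $B$. Then (ii) follows from $\|(h-B)\delta_{o_i}\|\le2d+1$.

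For (iii), apply Lemma \ref{lem:filter} to $L^2$ matched EFs, with $\theta=1$ and $\theta=0$. Different $j$ give different EVs, hence orthogonal EFs. These are $\eta$-remote by \eqref{eq:f1}, since $w(\varphi)\le B^4\sqrt\eta$. By the Feynman--Hellmann formula,
\[
E^1_k-E^2_k=U\int_0^1\big(\psi(o_1)^2-\psi(o_2)^2\big)\,\dd\theta .
\]
By \eqref{eq:f2}, $|U|\psi(o_i)^2/\eta\in[1-o(1),4+o(1)]$ and $\psi(o_{i'})^2=o(\eta)$. This proves (iii).
\end{proof}

\section{Trapped particles. The reduced Hamiltonians}\label{sec:trap}

Let $\cF$ be the Fock space of the $\up$-particles. From now on $c_x,n_x$ act on $\cF$, and $\Gamma,\dG$ denote second quantization. We identify the sector with one $\dn$-particle with $\ell^2(\Lambda)\otimes\cF$ through $\delta_y\otimes\psi\leftrightarrow c^*_{y\dn}\psi$. In this sector
\[
\BH=\bigoplus_yH^y-A\otimes1,\qquad H^y=V^\dn(y)+\dG(h)+Un_y .
\]
In this section $\max|V^\up|\le2Q^{1/2}$, so that $\|\dG(h)+Un_y\|\le Q$.

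\begin{definition}
A standard configuration consists of a potential $V^\dn$ and two numbers $\hat v_1,\hat v_2\in[-1,1]$, where $|V^\dn(o_i)-D|\le B^{-1}$ for $i=1,2$, and $|V^\dn|\le K$ elsewhere. It defines the potentials
\begin{itemize}
\item $V^{\dn,i}$, obtained from $V^\dn$ by replacing the value at the station other than $o_i$ with $\hat v_i$;
\item $V^\dn_s=V^\dn+s\mathbf 1_{\{x_1<\ell/2\}}$, for $|s|\le1$.
\end{itemize}
\end{definition}

A site where the potential is close to $D$ is called a \emph{trap}. Thus $V^{\dn,i}$ has one trap and $V^\dn_s$ has two. For any of these potentials, let $P$ project onto the states with the $\dn$-particle in a trap. Let $\Pi$ be the Riesz projection of $\BH$ for the circle $|\zeta-D|=\sqrt D$. On this circle $\|(H^y-\zeta)^{-1}\|\le2D^{-1/2}$, so $\|\Pi-P\|\le CD^{-1/2}$. Following des Cloizeaux \cite{dC60} (see also \cite{BDL11}), define on the range of $P$
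\[
\sM=P\Pi P,\qquad\sN=P\Pi(\BH-D)P,\qquad J=\Pi P\sM^{-1/2},\qquad H^{\rm red}=\sM^{-1/2}\sN\sM^{-1/2}.
\]
For real potentials, $J$ is an isometry, $H^{\rm red}$ is self-adjoint, and
\begin{equation}\label{eq:J}
(\BH-D)J=JH^{\rm red},\qquad\|J-P\|\le CD^{-1/2}.
\end{equation}
We write $H_i$ for the reduced Hamiltonian of $V^{\dn,i}$, acting in $\cF$. We write $H(s)$ for that of $V^\dn_s$, acting in $\cF\oplus\cF$, and $P_1,P_2$ for the projections onto the two summands.

\begin{lemma}\label{lem:one}
One has
\[
H_i=V^\dn(o_i)-D+\dG(h_i)+\cW,\qquad\cW=\sum_{k\ge1}\cW_k,\qquad\|\cW_k\|\le CQ(CQ/D)^k,
\]
where $\cW_k$ is even and supported within distance $k+1$ of $o_i$. Each $\cW_k$ is a polynomial in the variables $V^\up(x)$. These properties persist for complex $V^\up$ with $\max|V^\up|\le2Q^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:two}
The operator $H(s)$ is analytic near the complex disc $|s|\le1$. In this disc its blocks satisfy
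\[
\|H(s)_{11}-H_1-s\|\le T,\qquad\|H(s)_{22}-H_2\|\le T,\qquad H(s)_{12}=\pm T\,(1+\Xi(s)),
\]
with $\|\Xi(s)\|\le D^{-1/4}$. Moreover, $\|\mathbf 1_{\{|y-o_i|>\ell/4\}}JP_i\|\le\e^{-\ell}$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:A}. The operator $\cW$ is an interaction between the $\up$-particles, mediated by the trapped particle. Although small, it is far larger than $T$ and than the level spacing in $\cF$. Perturbation theory therefore does not describe the EFs of $H_i$.

\section{Concentration bounds for transition energies}\label{sec:conc}

Let $\tau$ be the normalized trace on $\cF$. The operators on $\cF$ form a Hilbert space with norm $\|X\|_2=\tau(X^*X)^{1/2}$. On this space consider the self-adjoint operator $\cL X=H_1X-XH_2$. Let $\nu$ be its spectral measure for the vector $X=1$:
\begin{equation}\label{eq:nu}
\nu=\frac1{\dim\cF}\sum_{\psi,\psi'}|\langle\psi,\psi'\rangle|^2\,\delta_{E_\psi-E_{\psi'}},
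\end{equation}
where $\psi$ and $\psi'$ run over orthonormal eigenbases of $H_1$ and $H_2$. For a function $F$ on $\RR$ write $F_\eta(\omega)=\eta^{-1}F(\omega/\eta)$. We use the Poisson kernel $\mathsf p(\omega)=1/(\pi(1+\omega^2))$ and the Fej\'er kernel $\mathsf k(\omega)=(1-\cos\omega)/(\pi\omega^2)\le C\mathsf p(\omega)$. Set
\[
\Phi(s)=\int\mathsf k_T(\omega+s)\,\dd\nu(\omega),\qquad I=\big[-|\Lambda|^{-1},|\Lambda|^{-1}\big].
\]

\begin{theorem}\label{thm:conc}
Fix a standard configuration. With probability at least $1/(2Q)$ with respect to $V^\up$, one has $\max|V^\up|\le Q^{1/2}$ and
\begin{equation}\label{eq:conc}
\int_I\Phi\ge\frac1{17},\qquad\int_\cB\Phi\le\frac{C|\cB|}{\eta_0}+o(1)\quad\text{for every Borel set }\cB\subset\RR .
\end{equation}
\end{theorem}

We treat one scale $\eta$ at a time. Up to times of order $1/\eta$, the $\eta$-remote orbitals keep their occupation numbers, whatever the other particles do. At resolution $\eta$, the measure $\nu$ therefore has an explicit convolution factor. This way of proving regularity is borrowed from stochastic analysis \cite{FP10,DR14}.

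\subsection{Two operator inequalities}

The first inequality is a form of spectral averaging; cf.\ \cite{CHM96}.

\begin{lemma}\label{lem:kato}
Let an operator $\cL(v)$ and a vector $\xi(v)$ in a finite-dimensional Hilbert space be analytic near the disc $|v-v_0|\le2\rho$, $v_0\in\RR$. Suppose that $\cL(v)$ is self-adjoint for real $v$, and that $\operatorname{Re}\cL'(v)\ge1/2$ and $\|\xi(v)\|\le\mu$ in the disc. Then for all $y>0$
\[
\int_{v_0-\rho}^{v_0+\rho}\big\langle\xi(v),\mathsf p_y(\cL(v))\,\xi(v)\big\rangle\,\dd v\le6\mu^2 .
\]
\end{lemma}

For self-adjoint $H,H'$ on $\cF$ define the distance $\Delta_\eta$ by
\[
\Delta_\eta(H,H')^2=2\eta\int_0^\infty\e^{-2\eta t}\|\e^{-\ii tH}-\e^{-\ii tH'}\|_2^2\,\dd t .
\]
Clearly $\Delta_\eta(H,H')\le\|H-H'\|/\eta$. The second inequality improves on this for oscillating perturbations.

\begin{lemma}\label{lem:HS}
Let $H,Y$ be self-adjoint, and let $\mu_Y$ be the spectral measure of $[H,\cdot\,]$ for the vector $Y$. Then
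\[
\Delta_\eta(H+Y,H)^2\le\frac C\eta\int\frac{\ln(2+|\omega|/\eta)}{|\omega|+\eta}\,\dd\mu_Y(\omega),
\]
with an absolute constant $C$.
\end{lemma}

The proofs are given in Appendix \ref{app:B}.

\subsection{Decoupling of remote orbitals}

Fix $i$. An \emph{$\eta$-family} is a list of $L^2$ orthonormal $\eta$-remote EFs $\varphi_k$ of $h_i$. Write $c(\varphi)=\sum_x\varphi(x)c_x$ and $\mathsf c_k=c(\varphi_k)$. Let $\sE$ be the $\tau$-preserving conditional expectation onto the $*$-algebra generated by the operators $c(\varphi)$ with $\varphi$ orthogonal to the family. It is a contraction in the operator norm. The \emph{decoupled Hamiltonian}
\[
\widetilde H_i=H_i-\cW+\sE\cW
\]
is the sum of $\sum_kE_{\varphi_k}\mathsf c_k^*\mathsf c_k$ and an even element of that algebra.

\begin{lemma}\label{lem:dec}
Fix a standard configuration. Outside an event of probability at most $Q^{-3/2}$, if $\max|V^\up|\le Q^{1/2}$, then $\Delta_\eta(H_i,\widetilde H_i)\le D^{-1/4}$ for every scale $\eta$ and every $\eta$-family.
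\end{lemma}

\begin{proof}
\textbf{Step 1. The coupling.}
Consider the $2L^2$ Majorana operators $\mathsf g_l$ of the family, that is, $\mathsf c_k+\mathsf c_k^*$ and $\ii(\mathsf c_k-\mathsf c_k^*)$. Expand $\cW$ in the $4^{L^2}$ monomials in the $\mathsf g_l$, with coefficients in the range of $\sE$. Grouping the terms of degree $0$, $1$ and $\ge2$, we get
\[
\cW=\sE\cW+Y+Y',\qquad Y=\sum_k(\mathsf c_k^*O_k+O_k^*\mathsf c_k),\qquad O_k=\sE[\mathsf c_k,\cW].
\]
In a commutator with $\cW_j$, only the restriction of $\varphi_k$ to the support of $\cW_j$ matters. This restriction has norm at most $|\Lambda|^{1/2}Q^{j+2}\sqrt\eta$. The commutator is odd and has the same support, so the same remark applies to a further anticommutator. Summing over $j$ with Lemma \ref{lem:one}, we find
\begin{equation}\label{eq:O}
\|[\mathsf c_k,\cW]\|\le Q^6\sqrt\eta/D,\qquad\|\{\mathsf g_{l'},[\mathsf g_l,\cW]\}\|\le Q^9\eta/D .
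\end{equation}
The coefficient in $\cW$ of a monomial containing $\mathsf g_l$ and $\mathsf g_{l'}$ is $\pm1/4$ times a coefficient of the double bracket. Coefficients are bounded by the norm of the operator. Since $4^{L^2}\le Q$, this gives $\|Y'\|\le Q^{10}\eta/D$. Hence $Y'$ contributes at most $Q^{10}/D$ to $\Delta_\eta$.

\smallskip\noindent\textbf{Step 2. Averaging over the potential at a center.}
Call $V^\up$ \emph{regular} if the following three conditions hold:
\begin{itemize}
\item $\max|V^\up|\le Q^{1/2}$;
\item the EVs of $h_i$ are simple and $Q^{-3}$-separated;
\item the EV of any EF of $h_i$ with a center $z$ is at distance $\ge Q^{-3}$ from the exceptional points of $z$ for $h_i$.
\end{itemize}
By the Minami estimate and \eqref{eq:SA}, the first condition holds without the other two with probability at most $C|\Lambda|^3Q^{-2}$.

Fix $\eta$, a list of centers $z_1,\dots,z_{L^2}$, and an index $k$. Freeze all values of $V^\up$ except $v=V^\up(z_k)$. Call $v$ \emph{admissible} if $V^\up$ is regular and has an $\eta$-family with these centers. The family is then unique up to signs. On the range of $\sE$ define $\cL_k=E_{\varphi_k}+[\widetilde H_i,\cdot\,]$, so that $[\widetilde H_i,\mathsf c_k^*O]=\mathsf c_k^*\cL_kO$. Let $\mu_k$ be the spectral measure of $\cL_k$ for the vector $O_k$.

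Let $v_0$ be admissible and $\rho=Q^{-4}$. In the complex disc $|v-v_0|\le3\rho$, all EVs $\epsilon_b(v)$ and EFs $\varphi_b(v)$ of $h_i$ are analytic. We normalize them by $\varphi_b^{\,t}\varphi_{b'}=\delta_{bb'}$, and number them so that the family comes first. Then
\[
\|\varphi_b(v)-\varphi_b(v_0)\|\le C/Q,\qquad\epsilon_b'(v)=\varphi_b(z_k;v)^2 .
\]
Let $\mathsf O(v)$ be the matrix with columns $\varphi_b(v)$. We have $\|\Gamma(\mathsf O(v))^{\pm1}\|\le(1+C|\Lambda|/Q)^{|\Lambda|}\le2$. Conjugate all operators by $\Gamma(\mathsf O(v))$, which is unitary for real $v$. In the new frame $\mathsf c_k$ and $\sE$ do not depend on $v$, and $\cW$ becomes an analytic function $\cW^\sharp(v)$ of norm at most $CQ^2/D$. Thus
\[
\cL_k(v)=\epsilon_k(v)+\Big[\sum_{b>L^2}\epsilon_b(v)\,n_b+\sE\cW^\sharp(v),\ \cdot\ \Big].
\]
At $v_0$ we have $\epsilon_k'\ge0.9$ and $0\le\sum_{b>L^2}\epsilon_b'n_b\le0.1$. By the bounds above and the Cauchy estimate for $\cW^\sharp$, it follows that $\operatorname{Re}\cL_k'(v)\ge0.8-o(1)$ for $|v-v_0|\le2\rho$.

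Next, $\varphi_k(x;v)=\varphi_k(z_k;v)\,\gamma_{z_k}(x;\epsilon_k(v))$. So \eqref{eq:lip} gives $|\varphi_k(x;v)|\le3|\varphi_k(x;v_0)|$ for all $x$. As in \eqref{eq:O}, we get $\|O_k(v)\|\le CQ^6\sqrt\eta/D$ throughout the disc. Lemma \ref{lem:kato} now yields
\[
\int_{v_0-\rho}^{v_0+\rho}\mu_k([-y,y])\,\dd v\le CQ^{12}D^{-2}\eta y .
\]
At any other admissible point of this interval the continued family is the $\eta$-family, because it has the same centers. The admissible set is covered by $CQ^{9/2}$ such intervals. Hence
\[
\EE\big[\mathbf 1_{\rm admissible}\;\mu_k([-y,y])\big]\le Q^{17}D^{-2}\eta y .
\]
Let $y$ range over the powers of $2$ in $[\eta,1]$. There are fewer than $Q$ choices of $\eta$, $y$, $k$ and the centers. By the Markov inequality, outside an event of probability $Q^{18}/D$, all families of a regular potential satisfy
\begin{equation}\label{eq:mu}
\mu_k([-y,y])\le\eta y/D\quad\text{for all such $y$ and all $k$}.
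\end{equation}

\noindent\textbf{Step 3. Conclusion.}
The $2L^2$ terms of $Y$ lie in mutually orthogonal subspaces invariant under $[\widetilde H_i,\cdot\,]$. So \eqref{eq:mu} gives $\mu_Y([-y,y])\le2L^2\eta y/D$, and \eqref{eq:O} gives $\mu_Y(\RR)\le\eta/D$. Summing over dyadic intervals in Lemma \ref{lem:HS}, we obtain $\Delta_\eta(\widetilde H_i+Y,\widetilde H_i)^2\le CL^2R^2/D$. Together with Step 1, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}

Assume the conclusions of Theorem \ref{thm:shifts}, and those of Lemma \ref{lem:dec} for $i=1,2$. This has probability at least $Q^{-1}-2Q^{-3/2}\ge1/(2Q)$.

Let $X_0$ project onto the states with no particle in $\cN$. Then $\tau(X_0)=1/16$, $[\dG(h),X_0]=0$ and $\|n_{o_i}X_0\|\le C/B$. By Lemma \ref{lem:one}, $\|\cL X_0\|\le C/B$. With $I_0=[-B^{-1/2},B^{-1/2}]$ we get
\[
\tfrac1{16}=\langle1,X_0\rangle\le\nu(I_0)^{1/2}\|X_0\|_2+CB^{-1/2}.
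\]
So $\nu(I_0)\ge1/16-o(1)$. As $T\ll B^{-1/2}\ll|I|$, the first bound in \eqref{eq:conc} follows.

Fix a scale $\eta$, and decouple the two families given by Theorem \ref{thm:shifts}(iii). Let $\pi_i$ project onto the span of the $\varphi^i_k$. The unitary factor $\mathsf u$ in the polar decomposition of
\[
\sum_k|\varphi^1_k\rangle\langle\varphi^2_k|+(1-\pi_1)(1-\pi_2)
\]
maps $\varphi^2_k$ to $\varphi^1_k$, and $\|\mathsf u-1\|\le CL^2B^{-1/2}$. Hence $\cG=\Gamma(\mathsf u)$ obeys $\|\cG-1\|\le|\Lambda|\,\|\mathsf u-1\|\le B^{-1/3}$.

Let $\tilde\nu$ be the spectral measure of $X\mapsto\widetilde H_1X-X\widetilde H_2$ for the vector $\cG$. We have
\[
(\nu*\mathsf p_\eta)(\omega)=\frac\eta\pi\Big\|\int_0^\infty\e^{\ii\omega t-\eta t}\,\e^{-\ii tH_1}\e^{\ii tH_2}\,\dd t\Big\|_2^2 ,
\]
and the same formula holds for $\tilde\nu$ with $\e^{-\ii t\widetilde H_1}\cG\e^{\ii t\widetilde H_2}$. The Plancherel identity and the Cauchy--Schwarz inequality give
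\begin{equation}\label{eq:close}
\|(\nu-\tilde\nu)*\mathsf p_\eta\|_{L^1}\le2\big(\Delta_\eta(H_1,\widetilde H_1)+\Delta_\eta(H_2,\widetilde H_2)+\|\cG-1\|\big)\le CB^{-1/3}.
\end{equation}
In $\cG^*\widetilde H_1\cG$ and $\widetilde H_2$ the same modes $\varphi_k^2$ are decoupled. The trace therefore factorizes:
\begin{equation}\label{eq:factor}
\int\e^{-\ii t\omega}\dd\tilde\nu(\omega)=\tau\big(\cG^*\e^{-\ii t\widetilde H_1}\cG\,\e^{\ii t\widetilde H_2}\big)=\prod_{k=1}^{L^2}\frac{1+\e^{-\ii t(E^1_k-E^2_k)}}2\ \int\e^{-\ii t\omega}\dd\nu'(\omega),
\end{equation}
where $\nu'$ is a probability measure.

Fix a Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Put $\Psi=\chi_{1/2}-\chi$. The Fourier transform of $\Psi_\eta$ is supported in $\frac14\le\eta|t|\le1$. There $\frac1{16}\le|t(E^1_k-E^2_k)|/2\le\frac52$, so each factor of the product in \eqref{eq:factor} has modulus at most $\cos\frac1{16}$. If $\hat F$ is supported in $[-1,1]$, then $\|F\|_{L^1}\le C\|\hat F\|_{C^1}$. After rescaling by $\eta$, this gives
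\[
\|\tilde\nu*\Psi_\eta\|_{L^1}\le CL^2\big(\cos\tfrac1{16}\big)^{L^2-1},
\]
which is negligible. Moreover, $\Psi$ is the convolution of $\mathsf p$ with a Schwartz function, because $\hat\Psi(t)\e^{|t|}$ is smooth and compactly supported. By \eqref{eq:close}, $\|\nu*\Psi_\eta\|_{L^1}$ is negligible as well.

Let $\eta_1$ be the smallest scale. Summing over all scales, we get $\|\nu*\chi_{\eta_1/2}-\nu*\chi_{\eta_0}\|_{L^1}=o(1)$. The Fourier transform of $\mathsf k_T$ is supported in $[-1/T,1/T]$, so $\mathsf k_T=\mathsf k_T*\chi_{\eta_1/2}$. Thus $\nu*\mathsf k_T$ is within $o(1)$ in $L^1$ of the function $\nu*\mathsf k_T*\chi_{\eta_0}$, which is bounded by $C/\eta_0$. This proves the second bound in \eqref{eq:conc}. \qed

\section{From concentration bounds to the absence of LIOMs}\label{sec:end}

\subsection{Locality forces large overlaps}

Fix $r$ as in assertion \textbf{(A)}, and set $D_r=2^{4(5r)^d}$. A pair $(\psi,\psi')$ in \eqref{eq:nu} is called \emph{light} if $|\langle\psi,\psi'\rangle|<1/(RD_r)$, and \emph{heavy} otherwise.

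\begin{lemma}\label{lem:heavy}
Fix a standard configuration, and $V^\up$ with $\max|V^\up|\le Q^{1/2}$. Suppose that for both potentials $(V^\up,V^{\dn,i})$, $i=1,2$, the spectrum of $\BH$ is simple and $\cK_R(r)\le\beta:=R^{-20d}$. Then the light pairs contribute a total mass $o(1)$ to $\nu$.
\end{lemma}

\begin{proof}
Let $\varphi_b$ be the EFs of $h$. Applied to the vacuum, $[\overline{n_{x\up}},c^*_{y\up}]$ gives the one-particle state $\sum_b\varphi_b(x)^2\varphi_b(y)\varphi_b$. Hence
\[
\varphi_b(x)^2|\varphi_b(y)|\le\beta\qquad\text{for }|x-y|\ge r .
\]
Call $b$ \emph{outer} if $|\varphi_b|\le\beta^{1/3}$ within distance $r$ of the stations, and \emph{inner} otherwise. An inner EF is at most $\beta^{1/3}$ beyond distance $2r$ from the stations. It thus has at least half of its mass on a fixed set of at most $2(5r)^d$ sites. So there are at most $4(5r)^d$ inner EFs. For a list $\varsigma$ of occupation numbers of the outer EFs, let $P_\varsigma$ be the corresponding projection in $\cF$. Its rank is at most $D_r$.

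Let $b$ be outer, and put $n_b=\sum_{x,x'}\varphi_b(x)\varphi_b(x')c^*_{x\up}c_{x'\up}$. For the potential $V^{\dn,i}$,
\[
\|[\overline{n_b},c^*_{o_i\dn}]\|\le2|\Lambda|^2\beta^{1/3}.
\]
On the sector without $\dn$-particles $n_b$ is conserved, so there $\overline{n_b}=n_b$. Let $\psi$ be a normalized EF of $H_i$. By \eqref{eq:J}, $J\psi$ is an EF of $\BH$, and it is within $CD^{-1/2}$ of $c^*_{o_i\dn}\psi$. Since the spectrum is simple, $\overline{n_b}J\psi=\xi J\psi$ for some number $\xi$. It follows that $\|(n_b-\xi)\psi\|\le CR^{-4d}$. One of the values $0,1$ is at distance $\ge1/2$ from $\xi$, and the component of $\psi$ with that occupation has norm $O(R^{-4d})$. Summing over $b$, we obtain a label $\varsigma(\psi)$ with
\begin{equation}\label{eq:label}
\|(1-P_{\varsigma(\psi)})\psi\|^2\le C|\Lambda|R^{-8d}=o(1).
\end{equation}

Let $P^i_\varsigma$ project onto the EFs of $H_i$ with label $\varsigma$. By \eqref{eq:label}, its rank is at most $2D_r$. So the light pairs with equal labels have mass at most $2D_r/(RD_r)^2=o(1)$. The pairs with different labels have mass
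\[
\sum_\varsigma\|(1-P^2_\varsigma)P^1_\varsigma\|_2^2\le2\sum_\varsigma\|(1-P_\varsigma)P^1_\varsigma\|_2^2+2\sum_\varsigma\|(1-P^2_\varsigma)P_\varsigma\|_2^2 .
\]
The two sums on the right are the averages of the left side of \eqref{eq:label} over the EFs of $H_1$ and of $H_2$, respectively. Both are $o(1)$.
\end{proof}

\subsection{Resonant tunneling. Proof of assertion (A)}

Let $\cE$ be the event in \eqref{eq:A}. Choose $q=q(d,a,\alpha)$ so large that $\varepsilon=\e^{-(\ln R)^q}$ satisfies $\sqrt\varepsilon=o(D^{-3a}\eta_0)$. This is possible by \eqref{eq:table}. Suppose that $\PP(\cE)<\varepsilon$.

\smallskip\noindent\textbf{Step 1. Choice of a sample.}
Draw $V^\up$ and $V^\dn$, together with two further independent variables $\hat v_1,\hat v_2$ of density $p$. By \textsf{(V)}, the configuration is standard with probability at least $cD^{-2a}B^{-2}$. With probability at least $D^{-3a}$, it is standard and the conclusion of Theorem \ref{thm:conc} holds.

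Each pair $(V^\up,V^{\dn,i})$ has the original law. So it belongs to $\cE$ with probability less than $\varepsilon$, and a.s.\ gives a simple spectrum. Next, as in \cite{CS14}, we exploit a common shift of the potential in a region which contains only one of the two stations. Since $|p'|\le Cp$, for $s\in I$ the law of $V^\dn_s$ has density at most $\e^{C|\Lambda||s|}\le C$ relative to the original law. Therefore the set
\[
\cB=\{s\in I:\ (V^\up,V^\dn_s)\in\cE\}
\]
satisfies $\EE|\cB|\le C\varepsilon$, and $\PP\{|\cB|>\sqrt\varepsilon\}\le C\sqrt\varepsilon$.

By the choice of $q$, there is a sample for which \eqref{eq:conc} and the hypotheses of Lemma \ref{lem:heavy} hold, and $|\cB|\le\sqrt\varepsilon$. Fix it. By \eqref{eq:conc},
\begin{equation}\label{eq:lower}
\int_{I\setminus\cB}\Phi\ge\frac1{17}-o(1).
\end{equation}

\noindent\textbf{Step 2. A conserved quantity separating the stations.}
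Let $s\in I\setminus\cB$, and consider $\BH$ with the potential $(V^\up,V^\dn_s)$. Let $N_1$ and $N_2$ count the $\dn$-particles in $\{x_1<\ell/2\}$ and $\{x_1>\ell/2\}$. Both $\overline{N_1}$ and $\overline{N_2}$ vanish on the sector without $\dn$-particles. On the sector with one $\dn$-particle they are nonnegative and add up to $1$. For $|y-o_2|\le\ell/4$ and $\psi\in\cF$,
\[
\|\overline{N_1}\,c^*_{y\dn}\psi\|=\|[\overline{N_1},c^*_{y\dn}]\psi\|\le|\Lambda|\,\cK_R(\sqrt R/4)\,\|\psi\| .
\]
By the last assertion of Lemma \ref{lem:two},
\[
\|\overline{N_1}JP_2\|\le\beta':=|\Lambda|^2R^{-20d}\e^{-3(5r)^d}+\e^{-\ell}.
\]
In the same way $\|\overline{N_2}JP_1\|\le\beta'$. Since $r^d\le R^{1/4}$ and $2^4<\e^3$, we have $\beta'=o(R^{-2}D_r^{-1})$.

The operator $X=J^*\overline{N_1}J$ commutes with $H(s)$, by \eqref{eq:J}, and $\|X-P_1\|\le2\beta'$. The $(1,2)$ block of the identity $[H(s),X]=0$ reads
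\[
H(s)_{11}X_{12}-X_{12}H(s)_{22}=X_{11}H(s)_{12}-H(s)_{12}X_{22}.
\]
By Lemma \ref{lem:two} this gives
\[
\pm T(1+\Xi(s))=(\cL+s)X_{12}+O(\beta'T)
\]
in the operator norm. Take the matrix element for a pair $(\psi,\psi')$ with $|E_\psi-E_{\psi'}+s|\le RT$. We get $|\langle\psi,(1+\Xi(s))\psi'\rangle|\le CR\beta'=o(1/(RD_r))$. If the pair is heavy, it follows that
\begin{equation}\label{eq:cancel}
|\langle\psi,\psi'\rangle|\le2\,|\langle\psi,\Xi(s)\psi'\rangle| .
\end{equation}

\noindent\textbf{Step 3. The contradiction.}
Insert \eqref{eq:nu} into $\int_{I\setminus\cB}\Phi$. The light pairs contribute $o(1)$, by Lemma \ref{lem:heavy}. The terms with $|E_\psi-E_{\psi'}+s|>RT$ contribute $O(1/R)$, by the decay of $\mathsf k$. By \eqref{eq:cancel}, the remaining terms contribute at most
\[
C\int_I\big\langle\Xi(s),\mathsf p_T(\cL+s)\,\Xi(s)\big\rangle\,\dd s\le CD^{-1/2}.
\]
Here we used Lemma \ref{lem:kato} with $\cL(s)=\cL+s$ and $\rho=1/2$. Thus $\int_{I\setminus\cB}\Phi=o(1)$, contrary to \eqref{eq:lower}. This proves assertion \textbf{(A)}. \qed

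\subsection{Conclusion: proof of assertion (B)}

We claim that, when the spectrum of $\BH$ is simple, every diagonalizer satisfies
\begin{equation}\label{eq:KU}
\cK_R(2r)\le C|\Lambda|\,\lambda_\cU(r).
\end{equation}
Let $\mathsf g$ be a Majorana operator of a mode $\tilde c_{y\sigma'}$. On odd operators, the map $X\mapsto(X-\mathsf gX\mathsf g)/2$ is a contraction. It deletes the Majorana monomials containing $\mathsf g$, and moves $X$ by $\|\{X,\mathsf g\}\|/2$. Apply these maps to $c^\#_{x\sigma}$, for all modes with $|y-x|\ge r$. We find that $c^\#_{x\sigma}$ is within $C|\Lambda|\lambda_\cU(r)$ of an odd contraction in the algebra generated by the $\tilde c_{y\sigma'}$ with $|y-x|<r$.

Since the spectrum is simple, time averaging takes the diagonal part in the eigenbasis. This is the average over all sign changes $\tilde c_{y\sigma'}\mapsto\pm\tilde c_{y\sigma'}$, so it preserves parity and the algebra generated by any set of these modes. An even operator commutes with the algebra of a disjoint set of modes. This proves \eqref{eq:KU}.

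Now apply \textbf{(A)} with $r=\lfloor R^{\kappa/(4d)}\rfloor$. Suppose that some $\cU$ satisfies $\lambda_\cU(r')\le\e^{-r'^\kappa}$ for both $r'=r/2$ and $r'=\sqrt R/8$. By \eqref{eq:KU}, for large $R$,
\[
\cK_R(r)\le R^{-20d},\qquad\cK_R(\sqrt R/4)\le C|\Lambda|\,\e^{-(\sqrt R/8)^\kappa}\le R^{-20d}\e^{-3(5r)^d},
\]
because $r^d\le R^{\kappa/4}$. So the sample does not belong to $\cE$. This proves \textbf{(B)}.

Finally, suppose that one of the bounds \eqref{eq:false} holds; we may assume $\kappa\le1$. By \eqref{eq:KU}, the second implies the first with other constants. With the same $r$, the first bound and the Markov inequality give $\PP(\cE)\le\exp(-R^{c'})$ for some $c'>0$. This contradicts \textbf{(A)} and completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Proof of Lemmas \ref{lem:filter}, \ref{lem:one} and \ref{lem:two}}\label{app:A}

\subsection{Proof of Lemma \ref{lem:filter}}

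Write $h'=\theta h_1+(1-\theta)h_2$ and $w=w(\varphi)$. Let $\partial$ be the set of sites of $\Omega$ adjacent to $\Theta$. Any $x\in\Omega$ is joined to $\hat o_i$ by a path in $\Omega$ of length at most $d|x-o_i|+CM$. So \eqref{eq:EF} gives
\begin{equation}\label{eq:harn}
|\varphi(x)|\le K^{d|x-o_i|+CM}w,\qquad\|\varphi|_\partial\|\le K^{CM}w .
\end{equation}
Note that $K^{CM}=B^{o(1)}$.

\smallskip\noindent\textbf{Step 1. Weak coupling to $\Theta$.}
Let $|E-E_\varphi|\le1$ and $G_\Theta=(h'_\Theta-E)^{-1}$. The diagonal entries of $h'_\Theta-E$ exceed $\sqrt W/2$ in modulus, so $\|G_\Theta\|\le1$. From $(h'(x,x)-E)G_\Theta\delta_x=\delta_x+G_\Theta A_\Theta\delta_x$ we get $\|G_\Theta\delta_x\|\le C/B$ at the ends of the chains, and $\|G_\Theta\delta_x\|\le C/B'$ off the chains. Every site of $\Theta$ adjacent to $\Omega$ is of one of these two kinds. Applying the same identity to all of them at once, we get $\|G_\Theta A_{\Theta\Omega}\|\le C/B$.

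The equation $h'\psi=E\psi$ is equivalent to
\[
\psi_\Theta=G_\Theta A_{\Theta\Omega}\psi_\Omega,\qquad(h_\Omega-E)\psi_\Omega=A_{\Omega\Theta}\psi_\Theta .
\]
Extending $\varphi$ to $\Theta$ by the first formula gives an approximate EF of $h'$ with error $O(1/B)$. So $h'$ has an EV within $O(1/B)$ of $E_\varphi$. Conversely, let $\psi$ be any EF of $h'$ with $|E-E_\varphi|\le1/(2K)$, and put $\xi=\langle\varphi,\psi\rangle$. By the two formulas and the separation in \eqref{eq:EF},
\[
\|\psi-\xi\varphi\|\le(CK/B)\,\|\psi|_\partial\| .
\]
Thus $\psi=\pm\varphi+O(K/B)$, which proves uniqueness and simplicity. The same inequality gives $\|\psi|_\partial\|\le2\|\varphi|_\partial\|$, and hence $\|\psi-\xi\varphi\|\le B^{-1/2}w$. With \eqref{eq:harn}, this proves \eqref{eq:f1}.

\smallskip\noindent\textbf{Step 2. Transmission through a chain.}
Let $x_i=o_i+(M+1)e_2$. Its only neighbor in $\Omega$ is $\hat o_i$. By Step 1,
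\[
\psi(o_i)=G_\Theta(o_i,x_i)\,\psi(\hat o_i)+O(Bw/B').
\]
By the resolvent identity, $G_\Theta(o_i,x_i)$ differs by $O(M/B')$ from the Green function of the isolated chain. The latter has modulus $1/|\det|$, where $\det$ is the determinant of $h'-E$ restricted to the chain. By the three-term recursion, $\det$ is the product of the diagonal entries times $1+O(M/W)$.

The two ends contribute $B^2(1+o(1))$. The $j$th group contributes $W^{m/2}2^{\vartheta_{ij}}(1+O(m/\sqrt W))$. A site of another group $j'$ contributes $|E_{j'}-E_j|(1+O(L^{20}/\sqrt W))$. Since $ML^{20}/\sqrt W=o(1)$, we get $|\det|=Z_j2^{\vartheta_{ij}}(1+o(1))$. As $B'\gg B2^mZ_j$, the additive errors are harmless, and \eqref{eq:f2} follows. \qed

\subsection{Proof of Lemma \ref{lem:one}}

Write $o=o_i$, $z=1/V^\dn(o)$ and $\BH=z^{-1}P+\mathsf Z$, so that $\|\mathsf Z\|\le2Q$. We look for an invariant subspace of the form $\{\sum_y\delta_y\otimes X_y\psi:\psi\in\cF\}$ with $X_o=1$. Invariance means that for $y\ne o$
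\begin{equation}\label{eq:ricc}
X_y=z\Big(V^{\dn,i}(y)X_y+[\dG(h),X_y]+U(n_yX_y-X_yn_o)-\sum_{y'\sim y}X_{y'}+X_y\sum_{y'\sim o}X_{y'}\Big).
\end{equation}
In block form, with $X=(X_y)_{y\ne o}$, this is $X=z(\mathsf Z_{10}+\mathsf Z_{11}X-X\mathsf Z_{00}-X\mathsf Z_{01}X)$. For complex $|z|\le1/(20Q)$ the right side is a contraction of the ball $\|X\|\le1/2$. So there is a solution, analytic in $z$, which vanishes at $z=0$.

Induction on $k$ in \eqref{eq:ricc} shows that the coefficient of $z^k$ in $X_y$ vanishes for $|y-o|>k$. It also shows that this coefficient is even, is supported within distance $k$ of $o$, and is a polynomial in $V^\up$.

Put $\sS=1+\sum_{y\ne o}X_y^{\,t}X_y$, with the transpose taken in the occupation basis. Transposition preserves supports and parity, and for real data it is the adjoint. At the actual value of $z$, the spectrum of $\BH$ on the invariant subspace lies within $CQ$ of $D$. Hence this subspace is the range of $\Pi$, and $\sM=\sS^{-1}$, $J=(1\oplus X)\sS^{-1/2}$. Therefore
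\[
H_i+D=\sS^{1/2}\Big(z^{-1}+\dG(h_i)-\sum_{y\sim o}X_y\Big)\sS^{-1/2},
\]
which gives
\[
\cW=\Big([\sS^{1/2},\dG(h_i)]-\sS^{1/2}\sum_{y\sim o}X_y\Big)\sS^{-1/2}.
\]
This expression is analytic and bounded by $CQ$ for $|z|\le1/(20Q)$, also for complex $V^\up$. It vanishes at $z=0$. Let $\cW_k$ be its term of order $z^k$. The support property follows from that of $X$, since the commutator enlarges supports by at most one. The norm bound is the Cauchy estimate. \qed

\subsection{Proof of Lemma \ref{lem:two}}

On the circle $|\zeta-D|=\sqrt D$, expand the resolvent of $\BH$ in powers of $A\otimes1$. Its block between two sites is the sum, over the lattice paths joining them, of the ordered products of $(H^y-\zeta)^{-1}$ over the vertices. The factors are
\[
(D-\zeta)^{-1}\big(1+O(QD^{-1/2})\big)\ \text{ at a trap},\qquad-D^{-1}\big(1+O(D^{-1/2})\big)\ \text{ elsewhere}.
\]
The series converges uniformly for complex $|s|\le2$, which gives analyticity. The blocks of $\sM$ and $\sN$ are the contour integrals of these sums, with the weights $1$ and $\zeta-D$. In particular, $\sM=1+O(D^{-1/2})$ and $\|\sN\|\le CQ$.

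A path from $o_1$ to $o_2$ with $\ell+j$ steps has at least $\ell$ steps equal to $e_1$. So there are at most $\binom{\ell+j}j(2d)^j\le(2d(\ell+1))^j$ such paths. Each has at least $\ell-1$ vertices which are not traps, so its weight is at most $2T(2D^{-1/2})^{j+2}$. Separating the straight path, we find that the resolvent block between the stations is
\[
\pm T(D-\zeta)^{-2}\big(1+O(QD^{-1/2})\big).
\]
Hence $\sM_{12}=O(TD^{-1/2})$ and $\sN_{12}=\pm T(1+O(QD^{-1/2}))$. The same holds for the $(2,1)$ blocks.

Next, compare the operator with potential $V^\dn_s$ to the one with potential $V^{\dn,1}+s$. The latter has the reduced Hamiltonian $H_1+s$. Closed paths from $o_1$ which stay in $\{x_1<\ell/2\}$ have the same weights for both. Any other closed path contains $(\ell+1)/2$ steps $e_1$, followed later by $(\ell+1)/2$ steps $-e_1$, and it has at least $\ell$ vertices which are not traps. By the same count, these paths have total weight $O(D^{-\ell-1})$. So the two versions of $\sM_{11}$, and those of $\sN_{11}$, differ by $O(T/D)$. The same argument compares the $(2,2)$ blocks with those for $V^{\dn,2}$.

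Dropping the off-diagonal blocks of $\sM$ changes $\sM^{-1/2}\sN\sM^{-1/2}$ by $O(QTD^{-1/2})$. The three assertions on the blocks of $H(s)$ follow.

Finally, the paths with more than $\ell/4$ steps contribute at most $(CD^{-1/2})^{\ell/4}$ to $\Pi$, and the off-diagonal blocks of $\sM^{-1/2}$ are $O(T)$. This proves the bound on $JP_i$. \qed

\section{Proof of Lemmas \ref{lem:kato} and \ref{lem:HS}}\label{app:B}

\subsection{Proof of Lemma \ref{lem:kato}}

Take $v_0=0$. Integrating $\cL'$ along a vertical segment gives $\operatorname{Im}\cL(v)\ge\frac12\operatorname{Im}v$ in the upper half-disc. So the function
\[
F(v)=\big\langle\xi(\bar v),(\cL(v)+\ii y)^{-1}\xi(v)\big\rangle
\]
is analytic there, and $|F(v)|\le2\mu^2/\operatorname{Im}v$. On the arc $|v|=2\rho$ one has $|4\rho^2-v^2|=4\rho\operatorname{Im}v$. By the Cauchy theorem,
\[
\Big|\int_{-2\rho}^{2\rho}(4\rho^2-v^2)F(v)\,\dd v\Big|\le16\pi\rho^2\mu^2 .
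\]
For real $v$ we have $-\operatorname{Im}F=\pi\langle\xi,\mathsf p_y(\cL)\xi\rangle\ge0$. Since $4\rho^2-v^2\ge3\rho^2$ on $[-\rho,\rho]$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:HS}}

Let $z=E+\ii\eta$, $G=(H-z)^{-1}$ and $G'=(H+Y-z)^{-1}$. Put $\mathsf R=|G|^{1/2}$, so that $\|\mathsf R\|^2\le1/\eta$. Then $G=\mathsf R\,\mathsf v\,\mathsf R$ with a unitary $\mathsf v$.

Split the self-adjoint operator $\mathsf B=\mathsf RY\mathsf R$ spectrally as $\mathsf B_1+\mathsf B_2$, where $\mathsf B_1$ carries the EVs of modulus at most $1/2$. Then $\operatorname{rank}\mathsf B_2\le4\|\mathsf B\|_2^2\dim\cF$. Let $G_1$ be the resolvent at $z$ of the self-adjoint operator $H+\mathsf R^{-1}\mathsf B_1\mathsf R^{-1}$. We have
\[
G_1-G=-\mathsf R(\mathsf v^{-1}+\mathsf B_1)^{-1}\mathsf B_1\mathsf v\,\mathsf R,\qquad\text{so}\quad\|G_1-G\|_2\le2\|\mathsf B\|_2/\eta .
\]
The operator $G'-G_1$ has norm at most $2/\eta$ and rank at most $\operatorname{rank}\mathsf B_2$. Hence $\|G'-G_1\|_2\le4\|\mathsf B\|_2/\eta$. By the Plancherel identity,
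\[
\Delta_\eta(H+Y,H)^2=\frac\eta\pi\int\|G'-G\|_2^2\,\dd E\le\frac{36}{\pi\eta}\int\|\mathsf B\|_2^2\,\dd E .
\]
Computing in an eigenbasis of $H$, we get
\[
\int\|\mathsf B\|_2^2\,\dd E=\int\dd\mu_Y(\omega)\int\frac{\dd E}{|E-\ii\eta|\,|E-\omega-\ii\eta|}.
\]
The inner integral is at most $C\ln(2+|\omega|/\eta)/(|\omega|+\eta)$. \qed

\begin{thebibliography}{99}\small
\bibitem{AW09} M. Aizenman, S. Warzel, Localization bounds for multiparticle systems, Commun. Math. Phys. \textbf{290} (2009), 903--934.
\bibitem{AW15} M. Aizenman, S. Warzel, \emph{Random Operators}, Amer. Math. Soc., 2015.
\bibitem{BAA06} D. M. Basko, I. L. Aleiner, B. L. Altshuler, Metal--insulator transition in a weakly interacting many-electron system with localized single-particle states, Ann. Physics \textbf{321} (2006), 1126--1205.
\bibitem{B26} D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, M. Sonner, Many-body localization in one-dimensional spin chains, arXiv:2612.43760.
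\bibitem{BDL11} S. Bravyi, D. P. DiVincenzo, D. Loss, Schrieffer--Wolff transformation for quantum many-body systems, Ann. Physics \textbf{326} (2011), 2793--2826.
\bibitem{CKVA15} A. Chandran, I. H. Kim, G. Vidal, D. A. Abanin, Constructing local integrals of motion in the many-body localized phase, Phys. Rev. B \textbf{91} (2015), 085425.
\bibitem{CPLS16} A. Chandran, A. Pal, C. R. Laumann, A. Scardicchio, Many-body localization beyond eigenstates in all dimensions, Phys. Rev. B \textbf{94} (2016), 144203.
\bibitem{CS09} V. Chulaevsky, Y. Suhov, Multi-particle Anderson localisation: induction on the number of particles, Math. Phys. Anal. Geom. \textbf{12} (2009), 117--139.
\bibitem{CS14} V. Chulaevsky, Y. Suhov, Efficient Anderson localization bounds for large multi-particle systems, arXiv preprint (2014); J. Spectr. Theory \textbf{7} (2017), 269--320.
\bibitem{CGK09} J.-M. Combes, F. Germinet, A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, J. Stat. Phys. \textbf{135} (2009), 201--216.
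\bibitem{CHM96} J.-M. Combes, P. D. Hislop, E. Mourre, Spectral averaging, perturbation of singular spectra, and localization, Trans. Amer. Math. Soc. \textbf{348} (1996), 4883--4894.
\bibitem{DR14} A. Debussche, M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, Probab. Theory Related Fields \textbf{158} (2014), 575--596.
\bibitem{DHH26} W. De Roeck, A. Hannani, F. Huveneers, A proof of many-body localization from the limited level attraction assumption, arXiv:2612.37679.
\bibitem{DH17} W. De Roeck, F. Huveneers, Stability and instability towards delocalization in many-body localization systems, Phys. Rev. B \textbf{95} (2017), 155129.
\bibitem{dC60} J. des Cloizeaux, Extension d'une formule de Lagrange \`a des probl\`emes de valeurs propres, Nucl. Phys. \textbf{20} (1960), 321--346.
\bibitem{FW15} M. Fauser, S. Warzel, Multiparticle localization for disordered systems on continuous space via the fractional moment method, Rev. Math. Phys. \textbf{27} (2015), 1550010.
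\bibitem{FP10} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli \textbf{16} (2010), 343--360.
\bibitem{GMP05} I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, Interacting electrons in disordered wires: Anderson localization and low-$T$ transport, Phys. Rev. Lett. \textbf{95} (2005), 206603.
\bibitem{GMPB17} I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, A. L. Burin, Spectral diffusion and scaling of many-body delocalization transitions, Ann. Phys. (Berlin) \textbf{529} (2017), 1600360.
\bibitem{HNO14} D. A. Huse, R. Nandkishore, V. Oganesyan, Phenomenology of fully many-body-localized systems, Phys. Rev. B \textbf{90} (2014), 174202.
\bibitem{Huv26} F. Huveneers, Many-body localization: an introduction for mathematicians, arXiv:2609.39462.
\bibitem{Imb16} J. Z. Imbrie, On many-body localization for quantum spin chains, J. Stat. Phys. \textbf{163} (2016), 998--1048.
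\bibitem{KN13} A. Klein, S. T. Nguyen, The bootstrap multiscale analysis for the multi-particle Anderson model, J. Stat. Phys. \textbf{151} (2013), 938--973.
\bibitem{MKP18} M. Mierzejewski, M. Kozarzewski, P. Prelov\v sek, Counting local integrals of motion in disordered spinless-fermion and Hubbard chains, Phys. Rev. B \textbf{97} (2018), 064204.
\bibitem{Min96} N. Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, Commun. Math. Phys. \textbf{177} (1996), 709--725.
\bibitem{PBA19} I.-D. Potirniche, S. Banerjee, E. Altman, On the stability of many-body localization in $d>1$, arXiv:1805.01475.
\bibitem{PV16} A. C. Potter, R. Vasseur, Symmetry constraints on many-body localization, Phys. Rev. B \textbf{94} (2016), 224206.
\bibitem{SPA13} M. Serbyn, Z. Papi\'c, D. A. Abanin, Local conservation laws and the structure of the many-body localized states, Phys. Rev. Lett. \textbf{111} (2013), 127201.
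\bibitem{SW86} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.
\bibitem{Weg81} F. Wegner, Bounds on the density of states in disordered systems, Z. Phys. B \textbf{44} (1981), 9--15.
\end{thebibliography}

\end{document}
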